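\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Corrections and normal forms: a short proof]{Corrections and normal
forms for systems with Fuchsian linear part: a short proof by polynomial
approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~D.~Costin proved that a system with nonresonant Fuchsian linear part, on a
simply connected domain containing its finite singularities, has a unique
correction of a prescribed type which makes it formally linearizable, and a
unique normal form of the same type.

A short elementary proof is given here. The homological equation is put in a
form which is triangular on polynomials, and one estimate allows the passage
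from polynomials to analytic functions. The theory of singular points is not
used, and nonresonance is needed only at infinity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Fix an integer $S\geq 0$, distinct points $p_0,\ldots,p_{S+1}\in\CC$ and
complex $d\times d$ matrices $A_0,\ldots,A_{S+1}$. Put
\[
A(x)=\sum_{j=0}^{S+1}\frac{A_j}{x-p_j},\qquad
Q(x)=\prod_{j=0}^{S+1}(x-p_j),
\]
and perturb the Fuchsian system $w'=A(x)w$ by terms of order at least two in
the unknown:
\begin{equation}\label{system}
u'=A(x)u+\frac{f(x,u)}{Q(x)},\qquad u\in\CC^d .
\end{equation}
In general $f$ cannot be removed by a change of the unknown which is analytic
in $x$ on a domain containing all the $p_j$. Costin found the formal
obstructions \cite[Theorem~3]{Costin} and the formal normal forms
\cite[Theorem~4]{Costin}. This paper gives a simpler proof of both theorems.

\subsection{Motivation}

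The two theorems rest on one lemma about linear systems
\cite[Lemma~5]{Costin}, whose proof there takes eight auxiliary statements. It
uses fundamental matrices at the singular points, the growth of solutions at
infinity, and matrix-valued multiple orthogonal polynomials. It then needs
integral formulas valid for exponents with positive real parts, and a procedure
which shifts the exponents and carries the corrections back.

Section~\ref{lemmaproof} replaces all of this by a single argument, with no
division into cases. Its tools are the maximum principle and the theorems of
Arzel\`a--Ascoli and Runge. The individual residues $A_j$ play no part in it,
so the nonresonance conditions imposed on them in \cite{Costin} can be dropped.

\subsection{Notations used}

The set $\NN$ contains $0$. For $m\in\NN^d$, the symbols $w^m$, $|m|$ and
$m\cdot\lambda$ have their usual multi-index meaning. The space of
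$\CC^N$-valued polynomials in $x$ is $\Pi$, and $\Pi_k$ consists of those of
degree at most $k$. Vectors are measured in the maximum norm.

\subsection{Prior results}

\subsubsection{Nonlinear systems}

The case $S=0$ was treated by Costin under further assumptions: in
\cite{CostinNF} when the Taylor coefficients of $f(x,\cdot)$ are polynomials in
$x$, and in \cite{CostinAn} when $A_0,A_1$ are simultaneously diagonalizable.
For the general case I know of no proof other than that of \cite{Costin}. The
reduction to a linear lemma in \S\ref{proofs} is the usual Poincar\'e
recursion, and follows \cite{Costin}. The contribution here is the proof of
that lemma.

\subsubsection{Linear equations}

The comparison of leading coefficients in \S\ref{algebraic} appears for $S=0$
in \cite{CostinNF}. For scalar equations it is the polynomial step of Hermite
reduction \cite[\S4.1]{BCCLX}. Treating the lower order term of a differential
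operator as a compact perturbation is the idea behind Malgrange's index theorem
\cite{Malgrange}; see also Komatsu \cite{Komatsu}. Splitting off a polynomial
of high degree, so as to leave a contraction, was used near one singular point
by Harris, Sibuya and Weinberg \cite{HSW}. The estimate of \S\ref{analytic}
combines these two ideas, and is an elementary instance of the Riesz theory of
compact operators. None of these results is assumed below.

\section{Main results}

\subsection{Setting}\label{setting}

Throughout, $D\subset\CC$ is a simply connected domain, possibly unbounded,
with $p_0,\ldots,p_{S+1}\in D$. A \emph{formal series} means an expression
\[
F(x,w)=\sum_{m\in\NN^d,\ |m|\geq2}F_m(x)\,w^m,
\qquad F_m:D\to\CC^d\ \text{analytic}.
\]
The nonlinear term $f$ in \eqref{system} can be any formal series. This
includes every function analytic for $x\in D$ and small $u$ which vanishes to
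second order at $u=0$.

The matrix $Q(x)A(x)$ is a polynomial of degree at most $S+1$, in which the
coefficient of $x^{S+1}$ is $A_\infty=A_0+\cdots+A_{S+1}$.

\smallskip
\noindent\textbf{Assumption.} The eigenvalues $\lambda_1,\ldots,\lambda_d$ of
$A_\infty$ satisfy
\begin{equation}\label{nonres}
k+m\cdot\lambda-\lambda_i\neq0
\qquad(k\in\NN,\ m\in\NN^d,\ |m|\geq2,\ 1\leq i\leq d).
\end{equation}

\subsection{Corrections and normal forms}

\begin{Theorem}\label{correction}
In the setting of \S\ref{setting} there is exactly one pair of formal series
$(\phi,h)$ such that every $\phi_m$ is a polynomial of degree at most $S$ and
the substitution $u=w+h(x,w)$ takes
\[
u'=A(x)u+\frac{f(x,u)-\phi(x,u)}{Q(x)}
\]
to the linear system $w'=A(x)w$.
\end{Theorem}

In particular, \eqref{system} itself can be formally linearized precisely when
$\phi=0$.

\begin{Theorem}\label{normalform}
In the setting of \S\ref{setting} there is exactly one pair of formal series
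$(\psi,h)$ such that every $\psi_m$ is a polynomial of degree at most $S$ and
the substitution $u=w+h(x,w)$ takes \eqref{system} to
\[
w'=A(x)w+\frac{\psi(x,w)}{Q(x)} .
\]
\end{Theorem}

\noindent\textbf{Remarks.}

\textbf{1.} These statements contain Theorems~3 and~4 of \cite{Costin}, where
\eqref{nonres} is also required of each of $A_0,\ldots,A_{S+1}$. As in
\cite{Costin}, convergence in $w$ is not asserted.

\textbf{2.} The proof uses only that $QA$ is a polynomial of degree at most
$S+1$ whose coefficient of $x^{S+1}$ satisfies \eqref{nonres}. It applies
unchanged when $Q$ has multiple zeros, so the finite singularities may even be
irregular.

\textbf{3.} The assumption at infinity cannot be omitted. Take $d=1$,
$Q=x^2-1$, $f=0$ and $A=2a/Q$ with $a$ not real. The residues $\pm a$ satisfy
\eqref{nonres}, but $A_\infty=0$. Both $\phi=0$ and $\phi=-2au^2$ are
corrections, the second with $u=w/(1-w)$. Other examples are in the appendix of
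\cite{CostinNF}.

\section{Proofs}\label{proofs}

\subsection{The structure of the proofs}

By the chain rule, $u=w+h(x,w)$ takes $u'=Au+F(x,u)/Q$ to $w'=Aw+G(x,w)/Q$
exactly when
\begin{equation}\label{conj}
Q\,\partial_xh+(d_wh)\,QAw-QAh=F(x,w+h)-G-(d_wh)\,G .
\end{equation}
In each degree in $w$ this is a linear differential equation in $x$, and the
following lemma solves it.

\subsection{A fundamental lemma}

Let $\OO$ be the space of analytic functions $D\to\CC^N$.

\begin{Lemma}\label{fundamental}
Let $P(x)$ be an $N\times N$ matrix polynomial of degree at most $S+1$, and let
$B$ be its coefficient of $x^{S+1}$. Suppose that $k+B$ is invertible for all
$k\in\NN$. Then for each $g\in\OO$ there is exactly one pair
$(y,\phi)\in\OO\times\Pi_S$ with
\begin{equation}\label{linear}
Qy'+Py+\phi=g .
\end{equation}
\end{Lemma}

The lemma is proved in \S\ref{lemmaproof}. The theorems are deduced from it
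first.

\subsection{Proof of Theorem \ref{correction}}\label{proofcorr}

For $n\geq2$ let $\PP_n\cong\CC^N$ be the space of $\CC^d$-valued homogeneous
polynomials of degree $n$ in $w$. Regard the parts $h_n,\phi_n$ of degree $n$
of $h,\phi$ as functions $D\to\PP_n$. A $d\times d$ matrix $M$ acts on $\PP_n$
by
\[
J_Mq=(d_wq)\,Mw-Mq .
\]
The following standard fact is proved in \S\ref{appendix}.

\begin{Lemma}\label{spectrum}
If $M$ has eigenvalues $\lambda_1,\ldots,\lambda_d$, then
\[
\det(k+J_M)=\prod_{|m|=n}\ \prod_{i=1}^d\,(k+m\cdot\lambda-\lambda_i).
\]
\end{Lemma}

With $F=f-\phi$ and $G=0$, the part of degree $n$ of \eqref{conj} reads
\begin{equation}\label{homological}
Q\,\partial_xh_n+J_{QA}\,h_n+\phi_n=g_n ,
\end{equation}
where $g_n$ is the part of degree $n$ of
\[
f(x,w+h)-\bigl[\phi(x,w+h)-\phi(x,w)\bigr].
\]
Inserting $h_b$ into a term of degree $a$ gives degree at least $a+b-1$, which
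exceeds both $a$ and $b$ because $a,b\geq2$. So $g_n$ is determined by $f$ and
by the $\phi_a,h_b$ with $a,b<n$, and it is analytic on $D$.

Since $J_M$ is linear in $M$, the operator $P=J_{QA}$ is a polynomial in $x$ of
degree at most $S+1$, with $B=J_{A_\infty}$. By Lemma~\ref{spectrum} and
\eqref{nonres}, $k+B$ is invertible for all $k\in\NN$. Lemma~\ref{fundamental}
therefore gives exactly one solution $(h_n,\phi_n)$ of \eqref{homological},
successively for $n=2,3,\ldots$\qed

\subsection{Proof of Theorem \ref{normalform}}

Take $F=f$ and $G=\psi$ in \eqref{conj}. This gives \eqref{homological} with
$\psi_n$ in place of $\phi_n$, where $g_n$ is now the part of degree $n$ of
$f(x,w+h)-(d_wh)\psi$. The term $(d_wh_b)\psi_a$ has degree $a+b-1$, so the
induction of \S\ref{proofcorr} applies.\qed

\section{Proof of Lemma \ref{fundamental}}\label{lemmaproof}

The lemma is reduced in \S\ref{eliminate} to the invertibility of an operator
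$T$. This operator is inverted on polynomials in \S\ref{algebraic}. The inverse
is bounded in \S\ref{analytic}, and extended by continuity in \S\ref{general}.

\subsection{Elimination of the correction}\label{eliminate}

Every $F\in\OO$ can be divided by $Q$ in a unique way: $F=Qq+r$ with $q\in\OO$
and $r\in\Pi_{S+1}$. The quotient is
\[
q=\Delta_0\cdots\Delta_{S+1}F,\qquad\text{where}\quad
(\Delta_jF)(x)=\frac{F(x)-F(p_j)}{x-p_j}.
\]
Define $K:\OO\to\OO$ by integrating and then taking this quotient:
\[
Kv=\Delta_0\cdots\Delta_{S+1}\int_{p_0}^x v(t)\,dt .
\]
Then $Kv=0$ if and only if the integral lies in $\Pi_{S+1}$, that is, if and
only if $v\in\Pi_S$. Also $K\bigl((Qy)'\bigr)=y$. Set
\[
Ty=K(Qy'+Py)=y+Ry,\qquad\text{where}\quad Ry=K(Py-Q'y).
\]
Equation \eqref{linear} forces $\phi=g-Qy'-Py$, and this function lies in
$\Pi_S$ if and only if $Ty=Kg$. It therefore suffices to show that
\emph{$T:\OO\to\OO$ is bijective}.

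\subsection{Algebraic structure: $T$ is triangular on
polynomials}\label{algebraic}

For $y=x^kc$ with $c\in\CC^N$, we have
$Qy'+Py\equiv x^{k+S+1}(k+B)c$ modulo $\Pi_{k+S}$. Integrating and dividing by
$Q$ gives
\[
T(x^kc)=x^k\,\frac{(k+B)c}{k+S+2}+\text{terms of lower degree}.
\]
Every $k+B$ is invertible, so $T$ maps each $\Pi_\ell$ bijectively onto itself.
In particular $R\,\Pi_\ell\subset\Pi_\ell$.

\subsection{Analytic structure: the inverse is bounded}\label{analytic}

Let $E\subset D$ be a connected finite union of closed disks, with all the
$p_j$ in its interior. Every compact subset of $D$ lies in such a set. Write
$\|\cdot\|$ for the supremum norm on $E$. We show that, for a constant $C_E$,
\begin{equation}\label{estimate}
\|y\|\leq C_E\,\|Ty\|\qquad\text{for all }y\in\Pi .
\end{equation}

First consider the factors of $R$. Multiplication by $P-Q'$ is bounded in this
norm. So is $\Delta_j$: if $E$ contains the disk $|x-p_j|\leq\rho$, then
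$|\Delta_jF|\leq2\|F\|/\rho$ at the points of $E$ with $|x-p_j|\geq\rho$, and
hence on all of $E$ by the maximum principle. Finally, the integrals
$\int_{p_0}^xv$ with $v\in\OO$, $\|v\|\leq1$, are $1$-Lipschitz on each of the
disks making up $E$, and are bounded on $E$ by the sum of their diameters. By
the Arzel\`a--Ascoli theorem they form a totally bounded set. Thus $R$ maps the
unit ball of $(\OO,\|\cdot\|)$ to a totally bounded set, and $T$ is bounded.

It follows that $\{Re:e\in\Pi,\ \|e\|\leq1\}$ is covered by finitely many balls
of radius $\frac12$ centered at its own points. These centers are polynomials,
so they all lie in some $\Pi_\ell$. Hence
\begin{equation}\label{half}
\dist(Re,\Pi_\ell)\leq\tfrac12\|e\|\qquad\text{for all }e\in\Pi .
\end{equation}

Given $y\in\Pi$, write $y=z+e$, where $z$ is a point of $\Pi_\ell$ nearest to
$y$. Since $y=Ty-Re-Rz$ and $Rz\in\Pi_\ell$, inequality \eqref{half} gives
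\[
\|e\|=\dist(y,\Pi_\ell)\leq\|Ty\|+\tfrac12\|e\| ,
\]
so $\|e\|\leq2\|Ty\|$. By \S\ref{algebraic}, $T$ is invertible on the
finite-dimensional space $\Pi_\ell$. If $\gamma$ is the norm of its inverse
there, then
\[
\|z\|\leq\gamma\,\|Ty-Te\|\leq\gamma\,\bigl(1+2\|T\|\bigr)\,\|Ty\| .
\]
Adding the bounds for $e$ and $z$ proves \eqref{estimate}.

\subsection{The general case}\label{general}

By Runge's theorem, an analytic function on a simply connected plane domain is
a limit of polynomials, uniformly on compact subsets
\cite[Theorem~13.11]{Rudin}. Since $T$ is bounded in the norm of each $E$,
inequality \eqref{estimate} extends to all $y\in\OO$. So $T$ is injective.

Given $v\in\OO$, choose polynomials $v_\nu\to v$ uniformly on compact subsets.
By \S\ref{algebraic} there are polynomials $y_\nu$ with $Ty_\nu=v_\nu$. By
\eqref{estimate} the sequence $(y_\nu)$ is uniformly Cauchy on every $E$. Its
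limit $y$ is analytic on $D$ and satisfies $Ty=v$. So $T$ is surjective, and
Lemma~\ref{fundamental} is proved.\qed

\section{Appendix: proof of Lemma \ref{spectrum}}\label{appendix}

The statement is classical; see \cite[\S22]{Arnold}. Suppose first that $M$ has
a basis of eigenvectors $v_1,\ldots,v_d$, and let $\zeta_1,\ldots,\zeta_d$ be
the coordinates of $w$ in this basis. The polynomials $\zeta^mv_i$ with $|m|=n$
form a basis of $\PP_n$, and
\[
J_M(\zeta^mv_i)=(m\cdot\lambda-\lambda_i)\,\zeta^mv_i .
\]
This proves the formula for such $M$. For general $M$, perturb the diagonal of
a triangular form of $M$ so that its entries become distinct, and pass to the
limit.\qed

\end{document}
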